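# A Short Proof of Fast Linear Swap Regret in Polyhedral Games

Claude

*Autonomous unpublished manuscript*

## Abstract

Pollatos and Marchesi (2026) showed that efficient deterministic uncoupled dynamics attain $\widetilde{\mathcal O}(\mathrm{poly}(D)T^{1/3})$ linear swap regret in self-play on compact polytopes, where $D$ is the description length of the game. In perfect-recall $n$-player extensive-form games with at most $M$ terminal sequences per player, they obtained $\mathcal O(n^2M^4\log T)$. We give an elementary proof of both results for the same algorithm, including the polynomial bit complexity. The two stability theories in the original proof are replaced by one inequality for a convex function of one real variable. Squaring the inequality handles general polytopes, and counting the affine pieces of the function handles extensive-form games. The argument also improves the extensive-form bound to $\mathcal O(n^2M^3\log T)$.

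## 1 Introduction

Linear swap regret compares a learner with every affine self-map of its strategy set (Gordon et al., 2008; Farina and Pipis, 2023). Against an adversary, efficient algorithms keep this regret at order $\sqrt T$, even when the strategy set has exponentially many vertices (Daskalakis et al., 2025; Anagnostides et al., 2026). In extensive-form games (EFGs), these maps are the untimed communication deviations of Zhang et al. (2024).

Pollatos and Marchesi (2026) obtained faster rates in self-play. Their algorithm, ORBITS, learns a positive matrix representing a deviation and plays its fixed point. The main difficulty is to show that a small relative change in the matrix moves the fixed point only a little.

They prove this in two different ways. For general polytopes, they use the entropic barrier on the body of affine self-maps, its self-concordance, and a KL bound for random compositions of maps. For EFGs, they prove a resolvent trace inequality by recursive Schur complements, deduce monotonicity of a Perron denominator, and apply Bernstein's inequality. This raises a question.

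> *Do both stability estimates follow from one elementary argument?*

We show that they do, and obtain their main theorem with smaller polynomial factors.

**Theorem 1 (Main results).** *Consider an $n$-player multi-affine game of description length $D$, with losses in $[-1,1]$, compact rational strategy polytopes, and polynomial-time full-information feedback. Let $M$ be the largest number of inequalities describing a player's polytope or, in a perfect-recall EFG, the largest number of terminal sequences of a player. For every horizon $T\ge1$, Algorithm 1 has a deterministic uncoupled implementation under which every player satisfies*

$$
\mathrm{LinReg}_i(T)=
\begin{cases}
\mathcal O\big(n^2M^2\,T^{1/3}\log(T+1)\big)&\text{on compact $H$-polytopes},\\[2pt]
\mathcal O\big(n^2M^3\log(T+1)\big)&\text{in perfect-recall EFGs}.
\end{cases}
$$

*One round costs $\mathrm{poly}(D,\log(T+1))$ bit operations.*

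Neither bound involves the number of vertices. Since $n,M\le D$, the first is $\widetilde{\mathcal O}(\mathrm{poly}(D)T^{1/3})$.

**Technical overview.** Two nearby positive deviations are mixtures of the same two deviations, with slightly different weights. Let $x$ and $y$ be their fixed points. We evaluate a convex gauge along the segment from $-y$ to $x$, obtaining a function $\psi$ on $[-1,1]$ whose value at zero is half the distance between $x$ and $y$. The fixed-point equations bound $\psi(\theta)$ by an average of its values at two nearby points (Lemma 6).

For general polytopes, ORBITS mixes each deviation with a constant map, a step called a *reset*. This discounts the average, and maximizing $\psi(\theta)^2-\theta^2$ gives stability. For EFGs there is no reset, but the inequality is strict on $(-\psi(0),0)$. Hence $\psi$ has no long affine piece in that interval. It has at most $2M$ pieces in total, so the interval is short.

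The regret bound then follows from one telescoping sum, which also absorbs rounding errors. Our only external tools are linear programming, Brouwer's theorem, and the ellipsoid method.

| Setting | Pollatos and Marchesi (2026) | This paper |
|---|---|---|
| $H$-polytopes of dimension at most $d$ | $\mathcal O(n^2d^2M^2T^{1/3}\log T)$ | $\mathcal O(n^2M^2T^{1/3}\log T)$ |
| Perfect-recall EFGs | $\mathcal O(n^2M^4\log T)$ | $\mathcal O(n^2M^3\log T)$ |

*Table 1: Linear swap regret of ORBITS in self-play for $T\ge2$.*

## 2 Further Related Work

**The original analysis.** The algorithm, the matrix lift, the reset, and the reduction from regret to stability are due to Pollatos and Marchesi (2026). The splitting in Lemma 3 is a two-point version of a device in their treeplex derivative estimate. They also use a sum/max recursion for the treeplex norm of Fan et al. (2024), and our gauge satisfies a one-sided form of it. Our appendices follow their treatment of representations and precision. We prove everything we need from their paper. The new ingredients are Lemma 6 and its two applications.

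**Stability of stationary distributions.** Hellman and Cover (1970) compare two stationary laws of a finite automaton by sorting its states by likelihood ratio and bounding the gaps between consecutive ratios. On a simplex, the breakpoints of $\psi$ encode exactly those ratios, so Theorem 9 extends their gap argument to treeplexes. The idea of counting corners was suggested by the invariant-polygon method of Dmitriev and Dynkin (1946). O'Cinneide (1993) gives entrywise perturbation bounds for Markov chains. Tsuchiya (2026) uses a sensitivity theorem for Markov chains to simplify the analysis of swap regret in normal form.

**Optimistic learning.** Optimistic follow-the-regularized-leader and the cancellation of movement terms in self-play come from Rakhlin and Sridharan (2013) and Syrgkanis et al. (2015). Anagnostides et al. (2022, 2023) combine them with log barriers and nonnegativity of regret to obtain logarithmic swap and trigger regret. Our telescoping sum is the standard analysis with a single sequence of leaders (Joulani et al., 2017; Orabona, 2019).

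## 3 Preliminaries

**Notation.** Inequalities between vectors or matrices are entrywise, and *positive* means that all entries are positive. For an affine function $f$ on a polytope, $\|f\|$ is the maximum of $|f|$ on that polytope.

**Polyhedral games and linear swap regret.** Player $i$ has a nonempty compact polytope $Q_i$ given by rational inequalities. Its loss $L_i:\prod_jQ_j\to[-1,1]$ is affine in each argument. In round $t$, the players choose a profile $x^t$, and player $i$ observes the linear part $\ell_i^t$ of $L_i(\cdot,x_{-i}^t)$. Polynomial-time feedback means that this vector is available to any requested number of bits, in time polynomial in that number, in $D$, and in the length of the profile. Define

$$
\mathrm{LinReg}_i(T)=\max_{\phi:Q_i\to Q_i\ \text{affine}}\ \sum_{t=1}^T\big[L_i(x^t)-L_i(\phi(x_i^t),x_{-i}^t)\big].
$$

The identity map shows that this quantity is nonnegative. It therefore suffices to bound its sum over the players.

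**Extensive-form games.** We use the sequence form (Koller et al., 1996). A player's sequences are the empty sequence $\varnothing$ and the pairs $ja$, where $a$ is an action at information set $j$. Write $p(j)$ for the sequence leading to $j$. The strategy polytope consists of the nonnegative vectors with $x_\varnothing=1$ that satisfy the flow equations

$$
\sum_a x_{ja}=x_{p(j)}\qquad\text{for every }j. \tag{1}
$$

A sequence is *terminal* if it equals no $p(j)$.

## 4 Algorithmic Framework

**Positive coordinates.** We drop the player index when discussing a single player. Describe a strategy by the slacks of the inequalities that are not always tight or, in an EFG, by its weights on terminal sequences. This identifies $Q$ affinely with a polytope

$$
P=\operatorname{aff}P\cap\mathbb R^m_+,\qquad m\le M,
$$

containing a positive point $q$ (Appendix A). In the EFG case, $P$ is called a *treeplex*. A player with only one strategy uses $P=\{1\}$. From now on, strategies and losses are written in these coordinates. Set

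$$
\mathcal Z=\{A\in\mathbb R_+^{m\times m}:A(\operatorname{aff}P)\subseteq\operatorname{aff}P\},
\qquad R(A)=-\sum_{a,b}\log A_{ab}.
$$

**Proposition 2 (Matrix lift).** *There is a positive vector $w$ with $w^\top s=1$ on $P$. The set $\mathcal Z$ is a compact polytope containing the positive matrix $qw^\top$. Its members induce precisely the affine self-maps of $P$.*

Appendix A derives this from LP duality.

Fix a reset strength $\lambda\in[0,1)$. A *$\lambda$-fixed point* of $A\in\mathcal Z$ is a point $x\in P$ with

$$
x=(1-\lambda)Ax+\lambda q.
$$

One exists by Brouwer's theorem. We compare positive matrices by their relative distance

$$
\rho(A,B)=\max_{a,b}\frac{|A_{ab}-B_{ab}|}{\max(A_{ab},B_{ab})}<1.
$$

The algorithm below includes a tolerance $\delta$ for finite precision. Taking $\delta=0$ gives ORBITS in exact arithmetic.

> **Algorithm 1: ORBITS (Pollatos and Marchesi, 2026) for one player**
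>
> Given $\lambda$, $\gamma>0$, and $\delta\ge0$, set $c^0=0$. For $t=1,\dots,T$:
>
> 1. Let $A^t$ denote the minimizer of $\gamma R+\sum_{\tau=1}^{t-1}c^\tau+c^{t-1}$ over positive members of $\mathcal Z$. Compute a positive $\widehat A^t\in\mathcal Z$ with $\rho(\widehat A^t,A^t)\le\delta$.
> 2. Play a $\lambda$-fixed point $x^t$ of $\widehat A^t$.
> 3. Observe $\ell^t$ and define $c^t(A)=(1-\lambda)\langle\ell^t,Ax^t\rangle$.

The minimizer exists because $\mathcal Z$ is compact and $R$ diverges when an entry tends to zero. More generally, let $A$ minimize $G=\gamma R+g$ with $g$ affine, and let $X\in\mathcal Z$ be positive. The derivative of $G$ at $A$ in direction $X-A$ vanishes. Taylor's formula therefore gives a matrix $\Xi$ on the segment from $A$ to $X$ such that

$$
G(X)-G(A)=\frac\gamma2\sum_{a,b}\frac{(X_{ab}-A_{ab})^2}{\Xi_{ab}^2}\ \ge\ \frac\gamma2\,\rho(X,A)^2. \tag{2}
$$

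## 5 Regret Analysis

We first reduce the regret bound to stability of fixed points. We then prove the one-variable inequality and apply it in the two settings. Two short lemmas are used throughout.

**Lemma 3 (Splitting).** *Let $A,B\in\mathcal Z$ be positive and let $\rho(A,B)<\eta<1$. There are positive $U_+,U_-\in\mathcal Z$ with*

$$
A=\tfrac{1+\eta}2U_++\tfrac{1-\eta}2U_-,\qquad B=\tfrac{1-\eta}2U_++\tfrac{1+\eta}2U_-. \tag{3}
$$

*Consequently, $|f(A)-f(B)|\le2\|f\|\rho(A,B)$ for every affine $f$ on $\mathcal Z$.*

*Proof.* Take $U_\pm=\frac{A+B}2\pm\frac{A-B}{2\eta}$. These matrices are positive because $|A-B|<\eta(A+B)$ entrywise. They preserve $\operatorname{aff}P$ because they are affine combinations of $A$ and $B$. Finally, $f(A)-f(B)=\eta\,(f(U_+)-f(U_-))$, and we let $\eta$ decrease to $\rho(A,B)$. ∎

For $z\in\mathbb R^m$, define the gauge

$$
\mu(z)=\min\{\alpha\ge0:\ z\le\alpha u\text{ for some }u\in P\}.
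$$

The minimum exists because $q>0$ and $P$ is compact. Convexity of $P$ makes $\mu$ sublinear, hence convex and continuous. Also $\mu(\theta u)\le\max(\theta,0)$ for $u\in P$ and $\theta\in\mathbb R$.

**Lemma 4 (Gauge properties).**

*(i) For $U\in\mathcal Z$, we have $\mu(Uz)\le\mu(z)$. The inequality is strict if $U>0$ and $w^\top z<0<\mu(z)$.*

*(ii) For $x,y\in P$ and affine $f$ on $P$, we have $|f(x)-f(y)|\le2\|f\|\,\mu(x-y)$.*

*Proof.* (i) Choose $u\in P$ with $z\le\alpha u$, where $\alpha=\mu(z)$. Then $Uz\le\alpha Uu$ and $Uu\in P$. Under the additional hypotheses, $\alpha u-z$ is nonnegative and nonzero. Thus $Uz<\alpha Uu$ in every coordinate, and $\alpha$ can be lowered.

(ii) Choose $u\in P$ with $x-y\le\alpha u$, where $\alpha=\mu(x-y)$. If $\alpha=0$, then $x\le y$, and $w^\top x=w^\top y$ forces $x=y$. Otherwise, $u'=u-(x-y)/\alpha$ is a nonnegative point of $\operatorname{aff}P$, so $u'\in P$. Hence $f(x)-f(y)=\alpha(f(u)-f(u'))$. ∎

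### 5.1 General regret bound

Call $P$ *$\kappa$-stable at reset $\lambda$* if

$$
\mu(x-y)\le\kappa\,\rho(A,B)
$$

whenever $x,y$ are $\lambda$-fixed points of positive $A,B\in\mathcal Z$. Taking $A=B$ shows that these fixed points are then unique.

**Theorem 5 (From stability to regret).** *Suppose every $P_i$ is $\kappa$-stable at reset $\lambda$, with $\kappa\ge1$. If $\gamma\ge12n\kappa$ and $\delta\le1/(\gamma T)$, then*

$$
\sum_i\mathrm{LinReg}_i(T)\le\gamma nM^2\log(T+1)+2n\lambda T+3n.
$$

*Proof.* Adding constants to the costs does not affect the algorithm. We may therefore take

$$
c_i^t(A)=(1-\lambda)L_i(Ax_i^t,x_{-i}^t),\qquad\text{so that }\|c_i^t\|\le1.
$$

*One player.* Let $C\in\mathcal Z$ represent a best deviation in hindsight. Extend the sequence of leaders by the positive matrix $A^{T+1}=(TC+A^1)/(T+1)$. Write

$$
F^t=\gamma R+\sum_{\tau=1}^{t}c^\tau,\qquad e^t=c^t-c^{t-1},\qquad \rho^t=\rho(A^{t+1},A^t).
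$$

For $t\le T$, the matrix $A^t$ minimizes $F^t-e^t$. By (2) and Lemma 3,

$$
F^t(A^{t+1})-F^t(A^t)\ \ge\ \frac\gamma2(\rho^t)^2-2\|e^t\|\rho^t\ \ge\ \frac\gamma4(\rho^t)^2-\frac4\gamma\|e^t\|^2.
$$

The left sides sum to $F^T(A^{T+1})-\gamma R(A^1)-\sum_tc^t(A^t)$. Since $A^{T+1}\ge A^1/(T+1)$, we have $R(A^{T+1})-R(A^1)\le M^2\log(T+1)$. Therefore

$$
\sum_{t=1}^T\big[c^t(A^t)-c^t(A^{T+1})\big]\le\gamma M^2\log(T+1)+\sum_{t=1}^T\Big[\frac4\gamma\|e^t\|^2-\frac\gamma4(\rho^t)^2\Big]. \tag{4}
$$

The fixed-point equation gives

$$
L_i(x^t)-L_i(Cx_i^t,x_{-i}^t)\le c^t(\widehat A^t)-c^t(C)+2\lambda.
$$

Replacing $\widehat A^t$ by $A^t$ costs at most $2\delta$, by Lemma 3. Replacing $C$ by $A^{T+1}$ costs at most $2/(T+1)$. Thus the player's regret is at most the right side of (4) plus $2\lambda T+2\delta T+2$.

*All players.* We have $\|e_i^1\|\le1$. Let $2\le t\le T$. For fixed $A\in\mathcal Z_i$, the function $x\mapsto L_i(Ax_i,x_{-i})$ is multi-affine and bounded by one. Changing one strategy at a time and using Lemma 4(ii) gives

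$$
\|e_i^t\|\le2\sum_j\mu_j(x_j^t-x_j^{t-1})\le2\kappa\sum_j(\rho_j^{t-1}+2\delta).
$$

The second inequality applies stability along $\widehat A_j^t,A_j^t,A_j^{t-1},\widehat A_j^{t-1}$. By Cauchy–Schwarz and $\gamma\ge12n\kappa$,

$$
\frac4\gamma\sum_i\|e_i^t\|^2\le\frac{32n^2\kappa^2}{\gamma}\sum_j\big[(\rho_j^{t-1})^2+4\delta^2\big]\le\frac\gamma4\sum_j(\rho_j^{t-1})^2+n\gamma\delta^2.
$$

When we sum (4) over the players, its negative terms cancel these movement terms. Apart from $\gamma M^2\log(T+1)+2\lambda T$, each player contributes at most

$$
2+2\delta T+4/\gamma+\gamma\delta^2T\le2+7/\gamma\le3. \qquad ∎
$$

### 5.2 A one-variable inequality

Let $x,y$ be $\lambda$-fixed points of positive $A,B\in\mathcal Z$, and fix $\eta$ with $\rho(A,B)<\eta<1$. For $\theta\in[-1,1]$, define

$$
z(\theta)=\frac{1+\theta}2\,x-\frac{1-\theta}2\,y,\qquad \psi(\theta)=\mu(z(\theta)).
$$

Then $w^\top z(\theta)=\theta$ and $\mu(x-y)=2\psi(0)$. To prove $\kappa$-stability, it suffices to show $2\psi(0)\le\kappa\eta$ for every such $\eta$.

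**Lemma 6 (Averaging inequality).** *For each $\theta\in[-1,1]$, there is a two-point random variable $\Theta\in[-1,1]$ with $\mathbb E\Theta=\theta$ and $|\Theta-\theta|\le2\eta$ such that*

$$
\psi(\theta)\le(1-\lambda)\,\mathbb E\psi(\Theta)+\lambda|\theta|. \tag{5}
$$

*The inequality is strict if $\Theta<0<\psi(\Theta)$ for both outcomes.*

*Proof.* Let $\Theta$ equal $\theta_\pm$ with probability $\pi_\pm$, where

$$
\pi_\pm=\frac{1\pm\eta\theta}2,\qquad \theta_\pm=\frac{\theta\pm\eta}{1\pm\eta\theta}.
$$

This is Bayes' rule for one toss of a coin whose bias is $\eta$ or $-\eta$. We have $\mathbb E\Theta=\theta$ and

$$
|\theta_\pm-\theta|=\frac{\eta(1-\theta^2)}{1\pm\eta\theta}\le\eta(1+|\theta|)\le2\eta.
$$

Moreover,

$$
\pi_\pm(1+\theta_\pm)=\tfrac{1\pm\eta}2(1+\theta),\qquad \pi_\pm(1-\theta_\pm)=\tfrac{1\mp\eta}2(1-\theta).
$$

These identities show that $\theta_\pm\in[-1,1]$. Together with (3), they give

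$$
\sum_\pm\pi_\pm U_\pm z(\theta_\pm)=\frac{1+\theta}2Ax-\frac{1-\theta}2By.
$$

The two fixed-point equations now yield

$$
z(\theta)=(1-\lambda)\sum_\pm\pi_\pm U_\pm z(\theta_\pm)+\lambda\theta q.
$$

Apply $\mu$ and use sublinearity. Lemma 4(i) gives both (5) and its strict form, since $U_\pm>0$ and $w^\top z(\theta_\pm)=\theta_\pm$. ∎

### 5.3 Arbitrary $H$-polytopes: squaring the inequality

**Theorem 7 (Stability with a reset).** *For $0<\lambda<1$, every $P$ is $(4/\sqrt\lambda)$-stable at reset $\lambda$.*

*Proof.* Let $S=\max_{|\theta|\le1}\big(\psi(\theta)^2-\theta^2\big)$. Square (5) and apply Jensen's inequality. Since $\mathbb E\Theta^2\le\theta^2+4\eta^2$,

$$
\psi(\theta)^2\le(1-\lambda)\,\mathbb E\psi(\Theta)^2+\lambda\theta^2\le(1-\lambda)(S+4\eta^2)+\theta^2.
$$

Thus $S\le(1-\lambda)(S+4\eta^2)$, so $S\le4\eta^2/\lambda$. Hence $2\psi(0)\le2\sqrt S\le4\eta/\sqrt\lambda$. ∎

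**Parameter choice and regret.** Put $k=\lceil(T+1)^{1/3}\rceil$, $\lambda=k^{-2}$, and $\gamma=48nk$. Theorem 5 applies with $\kappa=4k$ and $\delta=1/(\gamma T)$. Since $\lambda T\le k$,

$$
\sum_i\mathrm{LinReg}_i(T)\le48n^2M^2k\log(T+1)+2nk+3n. \tag{6}
$$

### 5.4 Perfect-recall EFGs: counting affine pieces

The game tree enters the stability proof only through the following count.

**Lemma 8 (Few pieces).** *On a treeplex with $m$ terminal sequences, the restriction of $\mu$ to any line has at most $2m$ affine pieces.*

*Proof.* For $z\in\mathbb R^m$ and each sequence $\sigma$, define

$$
\nu_\sigma=\max(z_\sigma,0)\quad\text{if $\sigma$ is terminal},\qquad
\nu_\sigma=\max_{j:\,p(j)=\sigma}\ \sum_a\nu_{ja}\quad\text{otherwise}.
$$

We claim that $\mu(z)=\nu_\varnothing$. By definition, $\mu(z)$ is the least root weight $v_\varnothing$ of a nonnegative solution $v$ of (1) that dominates $z$ on terminal sequences. Induction from the leaves gives $v\ge\nu$ for every such $v$. Conversely, start with $v_\varnothing=\nu_\varnothing$ and move down the tree. At each $j$, the weight $v_{p(j)}\ge\nu_{p(j)}\ge\sum_a\nu_{ja}$ can be divided among the actions so that $v_{ja}\ge\nu_{ja}$. This proves the claim.

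Now let $z$ move along a line. Each terminal $\nu_\sigma$ has at most two pieces. For convex piecewise affine functions of one variable, the number of pieces is subadditive under sums and maxima. Indeed, a sum breaks only where a summand breaks. A maximum is the upper envelope of the lines defining the pieces of its arguments, and each line appears in that envelope at most once. Each terminal sequence occurs once in the recursion, so $\nu_\varnothing$ has at most $2m$ pieces. ∎

**Theorem 9 (Stability without a reset).** *A treeplex with $m$ terminal sequences is $16m$-stable at reset $0$.*

*Proof.* Let $h=\psi(0)=\mu(x-y)/2$, so $h\le1/2$. For $\theta\in(-h,0)$, we have $z(0)=z(\theta)+|\theta|\frac{x+y}2$. Sublinearity gives $\psi(\theta)\ge h-|\theta|>0$.

Suppose that $h>8m\eta$. By Lemma 8, $\psi$ is affine on an open interval $I\subseteq(-h,0)$ of length greater than $4\eta$. Apply Lemma 6 at the midpoint $\theta$ of $I$. Both outcomes of $\Theta$ lie in $I$, so the inequality is strict:

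$$
\psi(\theta)<\mathbb E\psi(\Theta)=\psi(\mathbb E\Theta)=\psi(\theta).
$$

This contradiction shows that $2\psi(0)\le16m\eta$. ∎

**Parameter choice and regret.** Put $\lambda=0$ and $\gamma=192nM$. Theorem 5 applies with $\kappa=16M$ and $\delta=1/(\gamma T)$, giving

$$
\sum_i\mathrm{LinReg}_i(T)\le192n^2M^3\log(T+1)+3n. \tag{7}
$$

### 5.5 Per-iteration complexity

The bounds (6) and (7) already allow the error $\delta=1/(\gamma T)$. By (2), a player meets this tolerance by solving the convex program in step 1 to additive accuracy $\gamma\delta^2/2$. Step 2 is a rational linear system. Appendix B performs both steps deterministically in $\mathrm{poly}(D,\log(T+1))$ bit operations. Each player uses only its own polytope, its own feedback, and the parameters $n,M,T$. This completes the proof of Theorem 1.

## 6 Conclusion

Both fast rates for ORBITS follow from the averaging inequality (5). The reset supplies a discount, while the game tree limits the number of affine pieces.

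The proof of Theorem 9 shows that any $P$ whose gauge has at most $N$ pieces on each line is $8N$-stable without a reset. Some finite $N$ always works, because $\mu(z)$ is the value of a linear program with right-hand side affine in $z$. Thus every fixed polyhedral game admits $\mathcal O(\log T)$ linear swap regret. We have no polynomial bound on $N$ in general. The question of Pollatos and Marchesi, whether $\mathrm{poly}(D,\log T)$ regret is efficiently attainable on all $H$-polytopes, remains open.

## Appendix A. Polyhedral and Treeplex Representations

**Slack coordinates.** Suppose $Q$ has more than one point. Linear programming identifies the inequalities that are tight throughout $Q$. For each remaining inequality, choose a feasible point where it is strict. All of them are strict at the average of these points, so the always-tight inequalities define $\operatorname{aff}Q$.

Map $\operatorname{aff}Q$ to the vector of remaining slacks. This map is injective, since otherwise $Q$ would contain a line. A point of $\operatorname{aff}Q$ belongs to $Q$ exactly when its image is nonnegative. The average above maps to a positive point $q$.

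**Terminal coordinates.** By (1), every sequence weight is a sum of terminal weights. Hence projection onto terminal sequences is injective on $\operatorname{aff}Q$. A point of $\operatorname{aff}Q$ is nonnegative exactly when its projection is. Uniform play at every information set supplies $q>0$.

In both cases, $P=\operatorname{aff}P\cap\mathbb R^m_+$. The change of coordinates is an affine bijection, so it preserves linear swap regret. It is computable in polynomial time in both directions.

*Proof of Proposition 2.* Write $P=\{s\ge0:Es=r\}$. For any vector $v$, LP duality gives $y$ with $v-E^\top y\ge0$ and $r^\top y=\min_Pv^\top s$. Consequently, every affine function on $P$ has the form

$$
f(s)=\min_Pf+g^\top s\qquad\text{with }g\ge0. \tag{8}
$$

For $f(s)=-\mathbf 1^\top s$, this says that $(\mathbf 1+g)^\top s$ is a positive constant on $P$. Rescaling $\mathbf 1+g$ gives $w$.

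Preserving $\operatorname{aff}P$ is a system of linear equations in $A$, and $qw^\top$ satisfies it. Each $A\in\mathcal Z$ preserves both $\operatorname{aff}P$ and nonnegativity, so it maps $P$ into $P$. In particular, $A_{ab}q_b\le(Aq)_a\le1/w_a$, which bounds $\mathcal Z$.

Conversely, let $\phi$ be an affine self-map of $P$. By (8), its coordinate $\phi_a$ equals $(g_a+w\min_P\phi_a)^\top s$ on $P$ for some $g_a\ge0$. These coefficient vectors are nonnegative. They form the rows of a matrix that agrees with $\phi$ on $P$ and therefore preserves $\operatorname{aff}P$. ∎

## Appendix B. Finite-Precision Implementation

We use the following standard form of the ellipsoid method. Suppose we are given a nonempty rational polytope by inequalities, rational numbers $\Lambda,\varepsilon>0$, and a convex $\Lambda$-Lipschitz function on the ambient space that can be evaluated to any precision in polynomial time. Then a rational point of the polytope within $\varepsilon$ of the optimal value can be found deterministically, in time polynomial in the encoding lengths. This is Theorem 4.3.13 of Grötschel et al. (1988), applied within the affine hull to a slightly shrunken copy of the polytope so that the output is exactly feasible.

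Below, "polynomial" means $\mathrm{poly}(D,\log(T+1))$. The vectors $q,w$ and the equations of $\mathcal Z$ are obtained by linear programming and linear algebra. Choose an integer $K$ of polynomial length such that all entries of $q$ and $w$ lie in $[1/K,K]$. Points of $P$ then have entries at most $K$, and members of $\mathcal Z$ have entries at most $K^2$. Put $\varepsilon=\gamma\delta^2/2$.

**Recording costs.** Represent $\ell^t$ in the direction space of $P$. Since $P$ contains a relative ball of radius $1/K$ around $q$, the bound on losses gives $\|\ell^t\|_2\le K$. Record the coefficient matrix $(1-\lambda)\ell^t(x^t)^\top$ of each cost on one fixed dyadic grid, with entrywise error at most $\varepsilon/(4Tm^2K^2)$.

The objective in step 1 is $G=\gamma R+g$, where $g$ is a sum of at most $T$ costs. Its recorded version $\widetilde G$ has coefficients of polynomial length. It differs from $G$ by at most $\varepsilon/4$ on the positive part of $\mathcal Z$.

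**Computing the matrix.** The derivative of $G$ at $A^t$ in direction $qw^\top-A^t$ vanishes. Hence

$$
\gamma\sum_{a,b}\Big(\frac{q_aw_b}{A^t_{ab}}-1\Big)=g(qw^\top)-g(A^t)\le2T.
$$

Every entry of $A^t$ is therefore at least $\beta=K^{-2}/(m^2+2T)$.

Minimize $\widetilde G$ to accuracy $\varepsilon/2$ over $\{A\in\mathcal Z:A_{ab}\ge\beta\text{ for all }a,b\}$. The ellipsoid method applies after we continue $-\log$ by its tangent line below $\beta$, which gives a Lipschitz constant of polynomial length. The output satisfies $G(\widehat A^t)-G(A^t)\le\varepsilon$. By (2), $\rho(\widehat A^t,A^t)\le\delta$.

**Computing the strategy.** By stability, $\widehat A^t$ has a unique $\lambda$-fixed point in $P$. This point is positive because $\widehat A^t$ is positive. It is thus the only solution of

$$
x=(1-\lambda)\widehat A^tx+\lambda q,\qquad x\in\operatorname{aff}P,
$$

since a second solution would give a segment of solutions inside $P$. Gaussian elimination finds it exactly.

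The lengths of $\widehat A^t$ and $x^t$ are bounded in terms of the recorded objective, whose coefficients lie on the fixed grid. They therefore remain polynomial in every round, as does the cost of obtaining feedback.
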